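\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\alph*)},topsep=4pt,itemsep=0pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\diam}{diam}

\title{A barrier argument for the differentiability\\ of time-evolved mean-field rate functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

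\begin{document}
\maketitle

\begin{abstract}
Kraaij, Redig and van Zuijlen showed that the time-evolved rate function of a one-dimensional mean-field model is differentiable exactly where the optimal trajectory is unique. The difficulty lies at the boundary of the state space, where the Lagrangian is singular and the Hamiltonian flow explodes.

We give a short, self-contained proof, under weaker assumptions. It rests on one inequality: cutting a trajectory off along a suitable barrier lowers its cost. This keeps optimal trajectories away from the boundary and also gives the infinite slope of the rate function there. Neither a boundary analysis of the flow nor the theory of semi-concave functions is needed.
\end{abstract}

\section{Introduction}

A spin system that starts in a Gibbs state may cease to be Gibbs under a stochastic dynamics. Van Enter, Fern\'andez, den Hollander and Redig \cite{EFHR10} proposed to detect this from the most likely histories of the system, given its present state. In a mean-field model, the likely histories of a magnetization $b$ observed at time $t$ are the minimizers in
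\begin{equation}\label{eq:intro}
I_t(b)=\inf_{\gamma:\,\gamma(t)=b}\Big\{I_0(\gamma(0))+\int_0^t\cL(\gamma(s),\dot\gamma(s))\,\dd s\Big\}.
\end{equation}
Here $I_0$ is the initial rate function and $\cL$ is the Legendre transform of a Hamiltonian $H$ determined by the dynamics. The relation of this problem to Gibbsianness was worked out for particular models in \cite{EK10,FHM13,HRZ15}. For a class of models that includes Glauber dynamics and interacting diffusions, the main theorem of Kraaij, Redig and van Zuijlen \cite[Theorem 2.13]{KRZ} says that two properties are equivalent:
\begin{enumerate}
\item the problem \eqref{eq:intro} has only one minimizer;
\item $I_t$ is differentiable at $b$.
\end{enumerate}
It also gives equivalent conditions in space-time, and a global version that includes the behaviour of $I_t$ at the boundary. We reprove all of these statements in Theorem \ref{thm:main}.

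The idea is to compare costs rather than to follow the Hamiltonian flow. Fix a large momentum $q$ such that $H(\cdot,q)$ is non-increasing near the right boundary. In that region let $\xi$ solve the scalar equation $\dot\xi=\partial_pH(\xi,q)$. Whenever a trajectory $\gamma$ lies above $\xi$, Young's inequality gives
\[
\cL(\gamma,\dot\gamma)\ \ge\ q\dot\gamma-H(\gamma,q)\ \ge\ q\dot\gamma-H(\xi,q)\ =\ \cL(\xi,\dot\xi)+q(\dot\gamma-\dot\xi).
\]
The last term is a total derivative. So an excursion above $\xi$ never pays, and ending higher costs at least $q$ per unit of length. Only $H$ is differentiated here, and $H$ is smooth up to the boundary. The singularity of $\cL$ plays no role.

\smallskip
\textbf{Comparison with earlier work.}
For regular Lagrangians on the whole space, the equivalence of (a) and (b) is classical; see Fleming \cite{Fl69} and Cannarsa and Sinestrari \cite[Section 6.4]{CaSi04}. The proof in \cite{KRZ} brings the mean-field problem within reach of that theory. It takes compactness of the level sets of the action from the proofs of large deviation principles. It then invokes a result of Kraaij \cite[Proposition 4.9]{Kr16} to keep optimizers off the boundary at intermediate times. To exclude a start on the boundary, it extends both the flow and the regularity of $\cL$ to the boundary and makes a one-sided variation. Finally, invariant regions of the flow give uniform bounds, and the theory of semi-concave functions is applied.

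Lemma \ref{lem:comparison} below replaces this boundary analysis. The growth conditions on the derivatives of $\cL$ in \cite{KRZ}, their verification, and the Lyapunov functions all drop out. The sign conditions from which we build barriers are those that define the invariant quadrants of \cite{KRZ}. The closest precedent for our use of them is \cite{Kr16}, where a cheaper competitor is constructed from reversibility and the entropy. We need reversibility only to see that $I_t(\pm1)$ is finite.

Truncation by barriers is an old device in scalar variational problems; see for instance Mariconda and Treu \cite{MT00}. Our arguments in the interior are also classical, and are included in full. They are Tonelli's compactness argument \cite{BGH98}, the time change that gives Lipschitz regularity in autonomous problems \cite{AAB89} (see also \cite{CV85}), and the variation of the end point as in \cite[Section 6.4]{CaSi04}. Beyond basic real analysis and ordinary differential equations, we use only the Dunford--Pettis theorem: a uniformly integrable sequence in $L^1[0,t]$ has a weakly convergent subsequence.

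\smallskip
\textbf{Overview.}
Section \ref{sec:main} contains the setting and deduces the theorem from two propositions. These are proved in Sections \ref{sec:optimizers} and \ref{sec:rate}. Appendix \ref{app} checks that our assumption covers every case allowed in \cite{KRZ}.

\section{Preliminaries and main result}\label{sec:main}

\subsection{The models}

The state space $\K$ is $\R$ or $[-1,1]$. Its interior is $\K^\circ=(\partial_-,\partial_+)$. As in \cite{KRZ}, $C^{1,\partial}(\K)$ consists of the continuous functions $f:\K\to\R$ that are $C^1$ on $\K^\circ$ and satisfy $f'(x)\to\pm\infty$ as $x\to\partial_\pm$. Such functions are bounded from below.

\begin{assumption}\label{ass}
We have $I_0\in C^{1,\partial}(\K)$, and $H:\K\times\R\to\R$ is of one of two types.
\begin{enumerate}
\item $\K=\R$ and $H(x,p)=\frac12p^2-pW'(x)$, where $W\in C^3(\R)$ and $W''\ge-M$ for some $M\ge0$.
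\item $H$ has the following properties.
\begin{enumerate}[label={\normalfont(H\arabic*)},leftmargin=*]
\item $H$ extends to a $C^2$ function on a neighbourhood of $\K\times\R$. On $\K\times\R$ we have $H(x,0)=0$ and $\partial_p^2H>0$. For each $x\in\K^\circ$, $H(x,p)/|p|\to\infty$ as $|p|\to\infty$.
\item $\argmin_pH(x,p)\to\pm\infty$ as $x\to\partial_\pm$.
\item There are $(y_n^\pm,q_n^\pm)\in\K^\circ\times\R$ tending to $(\partial_\pm,\pm\infty)$ with $\pm\partial_pH(y_n^\pm,q_n^\pm)\ge0$ and $\pm\partial_xH(x,q_n^\pm)\le0$ for all $x$ between $y_n^\pm$ and $\partial_\pm$.
\item If $\K=[-1,1]$, there is a bounded $\Sigma\in C^1(-1,1)$ such that $H(x,\Sigma'(x)-p)=H(x,p)$ on $(-1,1)\times\R$.
\end{enumerate}
\end{enumerate}
\end{assumption}

This assumption is in force throughout. Type (a) describes interacting diffusions and also satisfies (H1). Type (b) includes Glauber dynamics. The assumption is preserved on passing to $I_0(-x)$ and $H(-x,-p)$, so each statement about $\partial_+$ has a mirror image at $\partial_-$.

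\subsection{Lagrangian and optimal trajectories}

Let $\cL(x,v)=\sup_p\,(pv-H(x,p))$. Since $H$ is convex in $p$, on all of $\K\times\R$ we have Young's inequality
\begin{equation}\label{eq:young}
\cL(x,v)\ge pv-H(x,p),\qquad\text{with equality if and only if } v=\partial_pH(x,p).
\end{equation}
In particular $\cL\ge0$. For $x\in\K^\circ$ the map $\partial_pH(x,\cdot)$ is a bijection of $\R$. By the implicit function theorem its inverse is $C^1$ in $(x,v)$. Differentiating the case of equality in \eqref{eq:young} gives
\begin{equation}\label{eq:dual}
\partial_v\cL(x,v)=p,\qquad\partial_x\cL(x,v)=-\partial_xH(x,p)\qquad\text{when } v=\partial_pH(x,p).
\end{equation}
Hence $\cL$ is $C^2$ on $\K^\circ\times\R$. Taking $v=\pm1$ in \eqref{eq:young} shows that
\begin{equation}\label{eq:coercive}
|p|\le H(x,p)+\max\{\cL(x,1),\cL(x,-1)\}.
\end{equation}

A \emph{trajectory} is an absolutely continuous map $\gamma:[0,t]\to\K$. Its \emph{cost} is
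\[
J(\gamma)=I_0(\gamma(0))+\int_0^t\cL(\gamma,\dot\gamma)\,\dd s .
\]
Let $S_t(a,b)$ be the infimum of the integral over trajectories from $a$ to $b$, and put
\[
u(t,b)=I_t(b)=\inf_{\gamma(t)=b}J(\gamma)=\inf_{a\in\K}\big(I_0(a)+S_t(a,b)\big).
\]
Minimizers in the two infima are called \emph{optimal trajectories} and \emph{optimal starting points} for $(t,b)$. On $\Omega=(0,\infty)\times\K^\circ$ the function $u$ is finite, because constant trajectories in $\K^\circ$ have finite cost. The set $D^*u(z)$ of \emph{reachable gradients} consists of all limits of $Du(z_n)$, where $z_n\to z$, $z_n\ne z$, and $u$ is differentiable at each $z_n$.

\begin{remark}\label{rem:flow}
From every point of $\K$, the equation $\dot\rho=\partial_pH(\rho,0)$ has a unique solution on $[0,\infty)$, and this solution lies in $\K^\circ$ at positive times. For type (a) this follows from $W''\ge-M$. For type (b), the vector field points inwards near $\partial_\pm$ by (H2). If $\K=[-1,1]$, it does so at the end points too, since for example $\partial_pH(1,0)<\partial_pH(1,1)\le0$.

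By \eqref{eq:young}, this solution is the only way to continue a trajectory at no cost. Integrating $\cL$ over $[0,\infty)$ instead of $[0,t]$, as is done in parts of \cite{KRZ}, therefore changes neither $I_t$ nor the number of optimal trajectories.
\end{remark}

\subsection{Uniqueness of optimizers and differentiability}

The theorem follows from the next two propositions.

\begin{proposition}\label{prop:opt}
Let $(t,b)\in\Omega$.
\begin{enumerate}
\item An optimal trajectory exists. The optimal starting points are exactly the initial points of the optimal trajectories.
\item Every optimal trajectory $\gamma$ is $C^1$ and stays in $\K^\circ$. With its momentum $\eta=\partial_v\cL(\gamma,\dot\gamma)$ it satisfies
\begin{equation}\label{eq:hamilton}
\dot\gamma=\partial_pH(\gamma,\eta),\qquad\dot\eta=-\partial_xH(\gamma,\eta),\qquad\eta(0)=I_0'(\gamma(0)),
\end{equation}
and $H(\gamma,\eta)$ is constant.
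\item When $(t,b)$ ranges over a compact subset of $\Omega$, all these pairs $(\gamma,\eta)$ stay in one compact subset of $\K^\circ\times\R$.
\end{enumerate}
\end{proposition}

For $z=(t,b)\in\Omega$ we collect the final energies and momenta in the non-empty set
\[
\Gamma(z)=\big\{\big(-H(b,\eta(t)),\,\eta(t)\big):\ \gamma\text{ is optimal for } z,\text{ with momentum }\eta\big\}.
\]

\begin{proposition}\label{prop:rate}
\leavevmode
\begin{enumerate}
\item The function $u$ is locally Lipschitz on $\Omega$. Each point of $\Omega$ has a neighbourhood $B$ and a constant $C$ such that
\begin{equation}\label{eq:touch}
u(z')\le u(z)+\ip{g}{z'-z}+C|z'-z|^2\qquad(z,z'\in B,\ g\in\Gamma(z)).
\end{equation}
\item If $z_n\to z$ in $\Omega$ and $g_n\in\Gamma(z_n)$, then $(g_n)$ is bounded and its limit points lie in $\Gamma(z)$.
\item For $t>0$, $I_t$ is finite and continuous on $\K$. For every $m\ge0$, $I_t(x)-mx$ is non-decreasing near $\partial_+$ and $I_t(x)+mx$ is non-increasing near $\partial_-$.
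\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, for $t>0$ and $b\in\K^\circ$ these statements are equivalent:
\begin{enumerate}
\item there is exactly one optimal starting point for $(t,b)$;
\item there is exactly one optimal trajectory for $(t,b)$;
\item $I_t$ is differentiable at $b$;
\item $u$ is differentiable at $(t,b)$;
\item $D^*u(t,b)$ has exactly one element.
\end{enumerate}
For $t>0$ these statements are equivalent as well:
\begin{enumerate}[label={\normalfont(\Alph*)}]
\item for every $b\in\K^\circ$ there is exactly one optimal starting point;
\item for every $b\in\K^\circ$ there is exactly one optimal trajectory;
\item $I_t$ is differentiable on $\K^\circ$;
\item $I_t\in C^{1,\partial}(\K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $z=(t,b)$. By \eqref{eq:hamilton} and uniqueness for the Hamilton equations, an optimal trajectory for $z$ is determined by $\gamma(0)$, and also by $\eta(t)$. So the optimal starting points, the optimal trajectories and the elements of $\Gamma(z)$ correspond one to one. This gives (a) $\Leftrightarrow$ (b).

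(b) $\Rightarrow$ (d). Let $\Gamma(z)=\{g\}$. For $z'$ near $z$ choose $g'\in\Gamma(z')$. Using \eqref{eq:touch} at both points, we get
\[
\ip{g'}{z'-z}-C|z'-z|^2\ \le\ u(z')-u(z)\ \le\ \ip{g}{z'-z}+C|z'-z|^2 .
\]
By Proposition \ref{prop:rate}(b), $g'\to g$ as $z'\to z$. Hence $Du(z)=g$.

(d) $\Rightarrow$ (c) is trivial.

(c) $\Rightarrow$ (b). Taking $z'=(t,b')$ in \eqref{eq:touch} shows that every optimal trajectory has final momentum $I_t'(b)$. So there is only one.

(b) $\Leftrightarrow$ (e). We show that $D^*u(z)=\Gamma(z)$. By the above, $\Gamma=\{Du\}$ wherever $u$ is differentiable. Proposition \ref{prop:rate}(b) thus gives $D^*u(z)\subseteq\Gamma(z)$. Conversely, let $\gamma$ be optimal for $z$ and let $0<s<t$. Any optimal trajectory for $(s,\gamma(s))$, followed by $\gamma|_{[s,t]}$, is optimal for $z$. It has the same final momentum as $\gamma$, so it equals $\gamma$. Hence (b) holds at $(s,\gamma(s))$, and
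\[
Du(s,\gamma(s))=\big(-H(\gamma(s),\eta(s)),\,\eta(s)\big).
\]
Letting $s\uparrow t$ gives $\Gamma(z)\subseteq D^*u(z)$.

The equivalence of (A), (B) and (C) is now immediate, and (D) implies (C). If (C) holds, each $\Gamma(t,b)$ is a single point with second coordinate $I_t'(b)$. Then $I_t'$ is continuous by Proposition \ref{prop:rate}(b), and Proposition \ref{prop:rate}(c) gives the rest of (D).
\end{proof}

\section{A study of the optimizers by means of barriers}\label{sec:optimizers}

\subsection{Barriers and the comparison inequality}

We let the momentum of a barrier depend on time in order to cover type (a).

\begin{definition}
An \emph{upper barrier} on $[0,t]$ is a pair of $C^1$ functions $\xi:[0,t]\to\K^\circ$ and $q:[0,t]\to\R$ such that $\dot\xi=\partial_pH(\xi,q)$ and
\begin{align}
\dot q(s)+\partial_xH(x,q(s))&\le0 &&\text{for } s\in[0,t],\ x\in[\xi(s),\partial_+),\label{eq:bar1}\\
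I_0'(x)&\ge q(0) &&\text{for } x\in[\xi(0),\partial_+).\label{eq:bar2}
\end{align}
A \emph{lower barrier} is the mirror image of this notion. A barrier remains one when restricted to a shorter interval $[0,t']$.
\end{definition}

\begin{lemma}\label{lem:barriers}
For all $t>0$, $r\in\K^\circ$ and $m\in\R$ there is an upper barrier on $[0,t]$ with $\xi\ge r$ and $q\ge m$.
\end{lemma}

\begin{proof}
For type (b), choose $n$ with $y:=y_n^+\ge r$ and $q:=q_n^+\ge m$. By (H2) and $I_0\in C^{1,\partial}(\K)$, there is $x_0\in(y,\partial_+)$ with $\partial_pH(x_0,q)<0$ and $I_0'\ge q$ on $[x_0,\partial_+)$. Since $\partial_pH(y,q)\ge0$, the solution of $\dot\xi=\partial_pH(\xi,q)$ starting at $x_0$ stays in $[y,x_0]$. Now \eqref{eq:bar1} follows from (H3).

For type (a), take $q(s)=ke^{M(t-s)}$ with $k>\max\{0,m,W'(r)\}$. Then $\dot q+\partial_xH(x,q)=-q\,(M+W''(x))\le0$ for all $x$. Choose $\xi(0)>r$ so large that \eqref{eq:bar2} holds, and solve $\dot\xi=q-W'(\xi)$. The right-hand side is positive at $\xi=r$, and at most $q(0)-W'(r)+M(\xi-r)$ for $\xi\ge r$. So $\xi$ stays above $r$ and exists on $[0,t]$.
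\end{proof}

\begin{lemma}[Comparison]\label{lem:comparison}
Let $(\xi,q)$ be an upper barrier and let $\zeta\le\gamma$ be trajectories on $[0,t]$, with $J(\gamma)<\infty$. Suppose that on the set $U=\{s:\zeta(s)<\gamma(s)\}$ we have $\zeta\ge\xi$ and $\dot\zeta=\partial_pH(\zeta,q)$. Then
\begin{equation}\label{eq:comparison}
J(\gamma)\ge J(\zeta)+q(t)\,(\gamma(t)-\zeta(t)).
\end{equation}
If equality holds, then $\dot\gamma=\partial_pH(\gamma,q)$ almost everywhere on $U$.
\end{lemma}

\begin{proof}
On $U$, \eqref{eq:bar1} gives $H(\zeta,q)-H(\gamma,q)\ge\dot q\,(\gamma-\zeta)$. Apply \eqref{eq:young} as an inequality for $\gamma$ and as an equality for $\zeta$. Almost everywhere on $U$,
\[
\cL(\gamma,\dot\gamma)\ \ge\ q\dot\gamma-H(\gamma,q)\ \ge\ \cL(\zeta,\dot\zeta)+\frac{\dd}{\dd s}\big[q\,(\gamma-\zeta)\big].
\]
Almost everywhere outside $U$ we have $(\gamma,\dot\gamma)=(\zeta,\dot\zeta)$, so the two outer expressions agree there. Integrate over $[0,t]$ and add the inequality
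\[
I_0(\gamma(0))\ge I_0(\zeta(0))+q(0)(\gamma(0)-\zeta(0)),
\]
which follows from \eqref{eq:bar2}. This gives \eqref{eq:comparison}. Equality forces equality in Young's inequality for $\gamma$ almost everywhere on $U$.
\end{proof}

We apply this with two choices of $\zeta$.

\begin{lemma}\label{lem:cut}
Let $(\xi,q)$ be an upper barrier on $[0,t]$.
\begin{enumerate}
\item If $J(\gamma)<\infty$ and $\gamma(t)\le\xi(t)$, then either $\gamma\le\xi$ on $[0,t]$ or $J(\gamma\wedge\xi)<J(\gamma)$.
\item If $b,b'\in\K$ and $\xi(t)\le b'<b$, then $I_t(b)\ge I_t(b')+q(t)(b-b')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lemma \ref{lem:comparison} with $\zeta=\gamma\wedge\xi$ gives $J(\gamma\wedge\xi)\le J(\gamma)$. If equality holds, then on each component of $\{\gamma>\xi\}$ both $\gamma$ and $\xi$ solve $\dot x=\partial_pH(x,q)$. They agree at the right end point of the component, and so by uniqueness they agree throughout. Hence there is no such component.

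(b) Let $\gamma$ have finite cost and end at $b$. Solve $\dot\zeta=\partial_pH(\zeta,q)$ backwards from $\zeta(t)=b'$, until $\zeta$ meets $\gamma$ or time $0$ is reached. By uniqueness $\zeta$ cannot cross $\xi$. It is therefore trapped between $\xi$ and $\gamma$, and does not explode. If it meets $\gamma$, put $\zeta=\gamma$ at all earlier times. Now \eqref{eq:comparison} gives $J(\gamma)\ge I_t(b')+q(t)(b-b')$. Take the infimum over $\gamma$.
\end{proof}

\subsection{Existence and the Hamilton equations}

In the following form of Tonelli's lemma, the trajectories may touch the boundary.

\begin{lemma}\label{lem:tonelli}
Let $Q\subseteq\K$ be compact and let $\gamma_n:[0,t]\to Q$ be trajectories with bounded costs. Then a subsequence converges uniformly to a trajectory $\gamma$ with $J(\gamma)\le\liminf_nJ(\gamma_n)$.
\end{lemma}

\begin{proof}
We may assume that $J(\gamma_n)$ converges. By \eqref{eq:young}, for every $k>0$ there is $C_k$ with $k|v|\le\cL(x,v)+C_k$ on $Q\times\R$. So $(\dot\gamma_n)$ is uniformly integrable. Along a subsequence, $\gamma_n$ converges uniformly to a trajectory $\gamma$ and $\dot\gamma_n\to\dot\gamma$ weakly in $L^1$. For bounded measurable $p:[0,t]\to\R$, \eqref{eq:young} then gives
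\[
\lim_nJ(\gamma_n)\ge I_0(\gamma(0))+\int_0^t\big(p\dot\gamma-H(\gamma,p)\big)\,\dd s .
\]
Enumerate the rationals, beginning with $0$. Let $p(s)$ be the first maximizer of the integrand among the first $j$ of them. As $j\to\infty$, the resulting non-negative integrands increase to $\cL(\gamma,\dot\gamma)$. Monotone convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
(a) Take a minimizing sequence for $I_t(b)$. If an optimal starting point $a$ is prescribed, take one that starts at $a$. If $\K=\R$, truncate it by an upper and a lower barrier that enclose $b$, and also $a$ if prescribed. This keeps the prescribed end points and, by Lemma \ref{lem:cut}(a), does not raise the costs. For either $\K$, Lemma \ref{lem:tonelli} now gives an optimal trajectory, which starts at $a$ if $a$ was prescribed. Conversely, the initial point of an optimal trajectory is an optimal starting point by definition.

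For (b) and (c), let $(t,b)$ range over a compact subset of $\Omega$. Lemma \ref{lem:barriers} gives an upper and a lower barrier, on a sufficiently long time interval, that enclose all these $b$. By Lemma \ref{lem:cut}(a), every optimal trajectory stays between them, and hence in a fixed compact interval $Q\subseteq\K^\circ$. Let $\gamma$ be one of them, and define $\eta=\partial_v\cL(\gamma,\dot\gamma)$ almost everywhere.

\underline{Step 1: the energy is constant.} Let $\varphi$ be bounded and measurable with $\int_0^t\varphi=0$, and suppose that it vanishes outside $A_k=\{|\dot\gamma|\le k\}$. For small $|\varepsilon|$, the map $\sigma(s)=\int_0^s(1+\varepsilon\varphi)$ is a bi-Lipschitz bijection of $[0,t]$. The trajectory $\gamma\circ\sigma^{-1}$ has the same end points as $\gamma$, and its cost is
\[
I_0(\gamma(0))+\int_0^t(1+\varepsilon\varphi)\,\cL\Big(\gamma,\frac{\dot\gamma}{1+\varepsilon\varphi}\Big)\,\dd s .
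\]
The integrand depends on $\varepsilon$ only on $A_k$, where we may differentiate under the integral. Minimality at $\varepsilon=0$ gives $\int_0^t\varphi\,H(\gamma,\eta)\,\dd s=0$. So $H(\gamma,\eta)$ is almost everywhere constant on each $A_k$, and hence on $[0,t]$. By \eqref{eq:coercive} $\eta$ is bounded, and therefore so is $\dot\gamma=\partial_pH(\gamma,\eta)$.

\underline{Step 2: the equations.} Let $\varphi$ be any bounded measurable function and put $\psi(s)=-\int_s^t\varphi$. For small $|\varepsilon|$, the trajectory $\gamma+\varepsilon\psi$ lies in $\K^\circ$ and ends at $b$. By Step 1 we may differentiate its cost at $\varepsilon=0$. With \eqref{eq:dual} and Fubini's theorem this yields
\[
0=\int_0^t\varphi(s)\Big[\eta(s)-I_0'(\gamma(0))+\int_0^s\partial_xH(\gamma,\eta)\,\dd r\Big]\dd s .
\]
So the bracket vanishes almost everywhere, and $\eta$ has a continuous version. Since $\dot\gamma=\partial_pH(\gamma,\eta)$, both $\gamma$ and $\eta$ are $C^1$ and \eqref{eq:hamilton} holds.

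\underline{Step 3: uniform bounds.} By the mean value theorem, $|\dot\gamma|\le t^{-1}\diam Q$ at some time. At that time $\eta$, and with it the energy $H(\gamma,\eta)$, is bounded uniformly over our compact set of $(t,b)$. The energy is constant, so \eqref{eq:coercive} bounds $\eta$ uniformly at all times.
\end{proof}

\section{The rate function in the interior and at the boundary}\label{sec:rate}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
(a) Let $B\subseteq\Omega$ be a small closed disc around the given point. Let $\gamma$ be optimal for $z=(t,b)\in B$, and let $z'=(t',b')\in B$. Add $\frac st(b'-b)$ to $\gamma(s)$ and rescale time linearly to $[0,t']$. The resulting trajectory ends at $b'$ and has cost
\[
F(t',b')=I_0(\gamma(0))+\frac{t'}{t}\int_0^t\cL\Big(\gamma(s)+\frac st(b'-b),\ \frac{t\dot\gamma(s)+b'-b}{t'}\Big)\,\dd s .
\]
If $B$ is small enough, Proposition \ref{prop:opt}(c) keeps the arguments of $\cL$ in a fixed compact subset of $\K^\circ\times\R$. The second derivatives of $F$ on $B$ are then bounded uniformly in $z$ and $\gamma$. We have $u\le F$ on $B$ and $u(z)=F(z)$. By \eqref{eq:dual} and Proposition \ref{prop:opt}(b),
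\begin{align*}
\partial_{t'}F(z)&=\frac1t\int_0^t\big(\cL(\gamma,\dot\gamma)-\eta\dot\gamma\big)\,\dd s=-H(b,\eta(t)),\\
\partial_{b'}F(z)&=\frac1t\int_0^t(s\dot\eta+\eta)\,\dd s=\eta(t).
\end{align*}
Taylor's formula gives \eqref{eq:touch}. The sets $\Gamma(z)$, $z\in B$, are non-empty and uniformly bounded, so \eqref{eq:touch} also shows that $u$ is Lipschitz on $B$.

(b) Let $g_n$ come from $(\gamma_n,\eta_n)$, and write $z=(t,b)$. By Proposition \ref{prop:opt}, these pairs solve the Hamilton equations in a fixed compact subset of $\K^\circ\times\R$. In particular $(g_n)$ is bounded. Rescale the time intervals linearly to $[0,t]$. By the Arzel\`a--Ascoli theorem and the equations, every subsequence has a further subsequence that converges in $C^1$ to a solution $(\gamma,\eta)$ with $\gamma(t)=b$. Along it, $J(\gamma)=\lim u(z_n)=u(z)$ by (a). So $\gamma$ is optimal, its momentum is $\eta$, and $\lim g_n\in\Gamma(z)$.

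(c) The monotonicity statements follow from Lemmas \ref{lem:barriers} and \ref{lem:cut}(b). Continuity on $\K^\circ$ follows from (a). By symmetry it remains to treat the point $1$ when $\K=[-1,1]$.

Replacing $p$ by $\Sigma'(x)-p$ in the definition of $\cL$ and using (H4), we get
\[
\cL(x,v)=\Sigma'(x)v+\cL(x,-v)\qquad(|x|<1).
\]
Let $\rho$ be the zero-cost solution of Remark \ref{rem:flow} with $\rho(0)=1$, and put $\gamma(s)=\rho(t-s)$. Then $\cL(\gamma,\dot\gamma)=\frac{\dd}{\dd s}\Sigma(\gamma)$ on $[0,t)$. As $\Sigma$ is bounded, $I_t(1)\le J(\gamma)<\infty$.

Finally let $b_n\uparrow1$. Monotonicity with $m=0$ gives $\limsup_nI_t(b_n)\le I_t(1)$. Lemma \ref{lem:tonelli}, applied to optimal trajectories for $(t,b_n)$, gives $I_t(1)\le\liminf_nI_t(b_n)$.
\end{proof}

\appendix

\section{Verification of Assumption \ref{ass} in the setting of \texorpdfstring{\cite{KRZ}}{KRZ}}\label{app}

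Assumption 2.10 of \cite{KRZ} requires $I_0\in C^{1,\partial}(\K)$ and allows the following Hamiltonians.

\subsection{Interacting diffusions}

Here $H(x,p)=\frac12p^2-pW'(x)$ with $W\in C^3$ and $-W'$ one-sided Lipschitz. This is exactly type (a). We kept it as a separate type because it need not satisfy (H2), as $W=0$ shows.

\subsection{Glauber dynamics}

Here $\K=[-1,1]$ and
\[
H(x,p)=v_+(x)(e^{2p}-1)+v_-(x)(e^{-2p}-1).
\]
The rates $v_\pm$ are $C^2$ on a neighbourhood of $[-1,1]$. On $[-1,1]$ they are positive except for the zeros $v_+(1)=v_-(-1)=0$, and $v_+'(1)<0<v_-'(-1)$.

Property (H1) is clear. The minimizer of $H(x,\cdot)$ is $\frac14\log(v_-(x)/v_+(x))$, which gives (H2). The identity in (H4) holds with $\Sigma'=\frac12\log(v_-/v_+)$. The zeros of $v_\pm$ are simple, so $\Sigma'$ is integrable and $\Sigma$ is bounded.

For (H3), choose $c>0$ and $y\in(-1,1)$ with $v_+'\le-c$ on $[y,1]$. For $x\in[y,1]$ and all large $q$,
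\[
\partial_xH(x,q)\le-c(e^{2q}-1)+\max_{[-1,1]}|v_-'|\le0 .
\]
So we may take any $y_n^+\uparrow1$ in $[y,1)$, and then $q_n^+\to\infty$ large enough for this bound and for $\partial_pH(y_n^+,q_n^+)\ge0$. The point $-1$ is symmetric.

\subsection{General Hamiltonians}

In the remaining cases $H$ satisfies Assumption 4.1 of \cite{KRZ}. Its parts (a) and (c), together with the standing condition $H(x,0)=0$, contain (H1). Part (d) is (H2), and part (e) contains (H3). For $\K=\R$ nothing more is needed.

For $\K=[-1,1]$, Assumption 4.10 of \cite{KRZ} also supplies a function $\Sigma:[-1,1]\to[0,\infty]$, called $S$ there, that is $C^2$ on $(-1,1)$ and satisfies the identity in (H4). That assumption further requires $\cL(\cdot,0)$ to be increasing on a neighbourhood of $1$ in $[-1,1]$, and
\[
\lim_{x\uparrow1}\frac{\cL(x,0)-\cL(1,0)}{\Sigma(x)-\Sigma(1)}=\infty,
\]
with the mirror conditions at $-1$. Near $1$ the numerator is non-positive. For the quotient to be defined and positive, we must have $\Sigma(x)\le\Sigma(1)<\infty$ there. The same holds near $-1$. So $\Sigma$ is bounded and (H4) holds.

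\end{document}
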